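\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\RH}{H_{\mathbb{R}}}
\newcommand{\op}{{\rm op}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Dom}{{\rm Dom}}
\newcommand{\minotimes}{\otimes_{\rm min}}
\newcommand{\algtimes}{\otimes_{\rm alg}}
\newcommand{\bpartial}{\overline{\partial}}

\title[Sharp forms of the Akemann-Ostrand property]{Sharp forms of the Akemann-Ostrand property for $q$-Gaussian algebras and quantum Markov semi-groups}
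\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $-1<q<1$ we construct an Akemann-Ostrand map for the $q$-Gaussian algebra whose error terms are $O(n^{-2})$ on the $n$-particle space, uniformly in the dimension. In finite dimension their singular values are $O((\log m)^{-2})$. We prove that no non-amenable finite von Neumann algebra has a better rate. We also find the exact Schatten range of the semi-group criterion for AO$^+$. Given local reflexivity, a gradient-$\cS_p$ semi-group whose generator has compact resolvent yields AO$^+$ if $p \leq 2$, with no filtration or growth condition. For every $p>2$ there is a counterexample.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines the optimal form of two results on the Akemann-Ostrand property. Condition AO$^+$ \cite{Iso15} for a finite von Neumann algebra $M$ asks for a $\sigma$-weakly dense locally reflexive C$^\ast$-subalgebra $A$ and a ucp map $\theta: A \minotimes A^{\op} \to B(L_2(M))$ such that the \emph{error terms}
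\[
\theta(a \otimes b^{\op}) - ab^{\op}, \qquad a,b \in A,
\]
are compact. It is one of the standard routes to solidity and strong solidity.

Caspers, Isono and Wasilewski \cite[Theorem 5.13]{CIW21} derived AO$^+$ from a quantum Markov semi-group under three hypotheses: the gradient bimodule is weakly contained in the coarse bimodule, the eigenspaces of the generator filter the algebra, and the eigenvalues grow subexponentially. The first hypothesis follows from the case $p=2$ of a Schatten class condition called gradient-$\cS_p$. Their main application \cite[Theorem C]{CIW21} is that the $q$-Gaussian algebra $\Gamma_q(\RH)$ has AO$^+$ for $\vert q \vert \leq \dim(\RH)^{-1/2}$. The range $\vert q \vert < \sqrt{2}-1$ had been obtained by Shlyakhtenko \cite{Shl04}.

\vspace{0.3cm}

The qualitative question for $q$-Gaussians has since been settled. Kuzmin \cite{Kuz23} identified the $q$-Toeplitz algebra with the Cuntz-Toeplitz algebra. With Shlyakhtenko's argument this gives AO$^+$ for all $-1<q<1$ in finite dimension. In infinite dimension AO$^+$ fails for $q \neq 0$ \cite{BCKW23}, \cite{Cas23}, but versions relative to the length projections were proved by Ding-Yang \cite{DiYa26} and Isono \cite{Iso26}. These results give no rate for the error terms. Our first theorem provides an explicit map with a rate.

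Let $\cA_q$ be the $\ast$-algebra generated by the $q$-Gaussian variables and let $\Delta$ be the number operator. We write $s_m(T)$ for the $m$-th singular value of $T$.

\vspace{0.3cm}

\noindent {\bf Theorem A.} Let $-1<q<1$, let $\RH$ be any real Hilbert space and put $M = \Gamma_q(\RH)$. There is a normal ucp map $\theta: M \overline{\otimes} M^{\op} \to B(L_2(M))$ such that
\[
\big(\theta(a \otimes b^{\op}) - ab^{\op}\big)(1+\Delta)^2
\]
is bounded for all $a,b \in \cA_q$, with bounds independent of the dimension. If $\dim(\RH)<\infty$ then $\theta$ witnesses AO$^+$, and these error terms satisfy $s_m = O((\log m)^{-2})$.

\vspace{0.3cm}

No other choice of $\theta$ or of the dense subalgebra does better. In fact the obstruction is present in every non-amenable algebra.

\vspace{0.3cm}

\noindent {\bf Theorem B.} Let $M$ be a non-amenable finite von Neumann algebra. Let $\cA$ be a $\sigma$-weakly dense $\ast$-subalgebra whose norm closure $A$ is locally reflexive. For every ucp map $\theta: A \minotimes A^{\op} \to B(L_2(M))$ there is a finite set $F \subseteq \cA$ with
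\[
\liminf_{m \to \infty} \: (\log m)^2 \max_{a,b \in F} s_m\big(\theta(a \otimes b^{\op}) - ab^{\op}\big) > 0.
\]

\vspace{0.3cm}

Since $\Gamma_q(\RH)$ is non-amenable for $\dim(\RH) \geq 2$ \cite{Nou04}, both rates in Theorem A are optimal for every $q$ and every $2 \leq \dim(\RH)<\infty$. Theorem B is in the spirit of Connes' theorem that finitely summable unbounded Fredholm modules produce hypertraces \cite{Con89}, but here the threshold lies far beyond the Schatten classes.

\vspace{0.3cm}

We then turn to the general criterion. We keep the standing assumption of \cite{CIW21} that the generator preserves a dense $\ast$-algebra $\cA$, with norm closure $A$ (Assumption 1 below). The filtration and the growth condition can both be removed.

\vspace{0.3cm}

\noindent {\bf Theorem C.} Suppose that the generator of a quantum Markov semi-group on $M$ has compact resolvent and that its gradient bimodule is weakly coarse over $A$. The latter holds if the semi-group is gradient-$\cS_2$. If $A$ is locally reflexive, then $M$ satisfies AO$^+$ with respect to $A$.

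\vspace{0.3cm}

Under hypotheses of this kind Ding and Peterson \cite[Section 7]{DiPe23} obtained biexactness, and Kumar and Wirth \cite{KuWi26} obtained $\omega$-solidity. Theorem C gives compact error terms on the prescribed algebra $A$.

It is natural to hope that any finite $p$ suffices in Theorem C. Gradient-$\cS_{2n}$ makes the $n$-fold gradient tensor power coarse \cite[Theorem A]{CIW21}. Every finitely generated $q$-Gaussian algebra carries a gradient-$\cS_p$ semi-group for some finite $p$ \cite[Theorem B]{CIW21}. For group algebras, Borst, Caspers and Wasilewski \cite{BCW21} were able to use any finite $p$, with the help of the comultiplication. In general, however, $p=2$ is the exact limit.

\vspace{0.3cm}

\noindent {\bf Theorem D.} For every $p>2$ there is a finite von Neumann algebra $M$ without AO$^+$ that carries a gradient-$\cS_p$ quantum Markov semi-group such that Assumption 1 holds, the generator has compact resolvent and $A$ is exact.

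\vspace{0.3cm}

We do not know whether such an example can in addition be filtered in the sense of \cite{CIW21}.

\vspace{0.3cm}

The paper is organized as follows. Section \ref{Sect=Prelim} fixes notation. In Section \ref{Sect=Gaussian} we construct the map of Theorem A by cutting tensors in two. Section \ref{Sect=Lower} proves Theorem B by a random walk argument. Sections \ref{Sect=Criterion} and \ref{Sect=Example} contain the proofs of Theorems C and D. The last four sections are independent of each other.

\section{Preliminaries}\label{Sect=Prelim}

\subsection{General conventions and notation}
$M$ denotes a von Neumann algebra with a faithful normal tracial state $\tau$, viewed as a subspace of $L_2(M)$. Subalgebras are unital and inner products are linear in the first variable. Right multiplication by $b$ is denoted by $b^{\op}$. For a bounded operator between Hilbert spaces we put
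\[
s_m(T) = \inf\{ \Vert T-R \Vert : {\rm rank}(R)<m \}.
\]
Then $s_m(T)^2 = s_m(T^\ast T)$ and $s_{m+n}(S+T) \leq s_m(S)+s_n(T)$.

\subsection{The Akemann-Ostrand property}

\begin{dfn}[\cite{Iso15}]
$M$ has {\bf AO$^+$} if there are a $\sigma$-weakly dense locally reflexive C$^\ast$-subalgebra $A$ and a ucp map $\theta: A \minotimes A^{\op} \to B(L_2(M))$ such that $\theta(a \otimes b^{\op}) - ab^{\op}$ is compact for all $a,b \in A$.
\end{dfn}

Exact C$^\ast$-algebras are locally reflexive \cite[Chapter 9]{BrOz08}. We call a bimodule {\bf weakly coarse over $A$} if the associated representation of $A \algtimes A^{\op}$ is continuous for the minimal norm. The next fact is standard.

\begin{lem}\label{Lem=LocRef}
Let $A \subseteq M$ be $\sigma$-weakly dense and locally reflexive. A normal $M$-$M$-bimodule that is weakly coarse over $A$ is weakly coarse over $M$.
\end{lem}
\begin{proof}
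By local reflexivity, $A^{\ast\ast} \algtimes B \to (A \minotimes B)^{\ast\ast}$ is min-continuous for every C$^\ast$-algebra $B$ \cite[Section 9.2]{BrOz08}. As $M$ is a direct summand of $A^{\ast\ast}$, the representation of $M \algtimes A^{\op}$ is min-continuous. Now repeat the argument in the second leg.
\end{proof}

Let $\pi$ and $\sigma$ be $\ast$-representations of a $\ast$-algebra and let $V$ be an isometry from the space of $\pi$ to the space of $\sigma$. Throughout we write
\[
D(g) = \sigma(g)V - V\pi(g), \qquad E(g) = V^\ast \sigma(g) V - \pi(g).
\]
Expanding the products gives
\begin{equation}\label{Eqn=Leibniz}
\begin{split}
D(gh) &= \sigma(g)D(h) + D(g)\pi(h), \\
E(gh) &= D(g^\ast)^\ast D(h) + E(g)\pi(h) + \pi(g)E(h).
\end{split}
\end{equation}
If $V^\ast V-1$ is merely compact, these identities hold modulo compact operators.

\subsection{Quantum Markov semi-groups}
We use the setting of \cite[Section 3]{CIW21}. A {\bf quantum Markov semi-group} is a pointwise strongly continuous semi-group $\Phi_t = e^{-t\Delta}$ of $\tau$-symmetric ucp maps on $M$. Its generator $\Delta$ is a positive self-adjoint operator on $L_2(M)$.

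\vspace{0.3cm}

\noindent {\bf Assumption 1.} There is a $\sigma$-weakly dense $\ast$-subalgebra $\cA \subseteq M \cap \Dom(\Delta)$ with $\Delta(\cA) \subseteq \cA$. Its norm closure is denoted by $A$.

\vspace{0.3cm}

The norm continuity of $t \mapsto \Phi_t(a)$ for $a \in \cA$, which is also required in \cite{CIW21}, follows from $\Vert \Phi_t(a)-a \Vert \leq t \Vert \Delta(a) \Vert$. For $a,b,x \in \cA$ put
\[
\begin{split}
\Gamma(a,b) &= \tfrac12\big(\Delta(b)^\ast a + b^\ast \Delta(a) - \Delta(b^\ast a)\big), \\
\Psi^{a,b}(x) &= -\tfrac12\big(\Delta(axb) + a\Delta(x)b - \Delta(ax)b - a\Delta(xb)\big).
\end{split}
\]
Thus $\Psi^{b^\ast,a}(x) = \Gamma(xa,b) - \Gamma(x,b)a$. The semi-group is {\bf gradient-$\cS_p$} if every $\Psi^{a,b}$ extends to an operator in the Schatten class $\cS_p$ of $L_2(M)$.

The {\bf gradient bimodule} $L_2(M)_\nabla$ of Cipriani and Sauvageot \cite{CiSa03} is an $A$-$A$-bimodule generated by the range of a derivation $\partial: \cA \to L_2(M)_\nabla$ with
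\begin{equation}\label{Eqn=Gradient}
\langle x\partial(a)y, \partial(b) \rangle = \tau(\Psi^{b^\ast,a}(x)y), \qquad a,b,x,y \in \cA,
\end{equation}
see \cite[Lemma 3.7]{CIW21}. For a gradient-$\cS_2$ semi-group it is weakly coarse over $A$ by \cite[Theorem A]{CIW21}.

\section{An Akemann-Ostrand map for $q$-Gaussians}\label{Sect=Gaussian}

For a free group one obtains AO$^+$ by averaging over the places where a reduced word can be cut. We do the same on the $q$-Fock space. Each cut is first made unitary by a polar decomposition, a device that goes back to Dykema and Nica \cite{DyNi93}.

\subsection{The $q$-Fock space}
Let $H$ be the complexification of $\RH$. Let $F_n$ be $H^{\otimes n}$ with the inner product
\[
\langle \xi_1 \otimes \dots \otimes \xi_n, \eta_1 \otimes \dots \otimes \eta_n \rangle = \sum_{\alpha \in S_n} q^{{\rm inv}(\alpha)} \prod_{i} \langle \xi_i, \eta_{\alpha(i)} \rangle.
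\]
Put $F = \oplus_{n \geq 0} F_n$, with $F_0 = \mathbb{C}\Omega$ and $\Delta = n$ on $F_n$. Let $\ell(\xi)$ and $r(\xi)$ be the left and right creation operators. The algebra $M = \Gamma_q(\RH)$ is generated by $\ell(\xi)+\ell(\xi)^\ast$, $\xi \in \RH$. We have $L_2(M) = F$, and the corresponding right multiplication operators are $r(\xi)+r(\xi)^\ast$ \cite{BKS97}. Reversing the order of tensors is a unitary on $F$ that exchanges $\ell(\xi)$ and $r(\xi)$.

Let $R_{k,m}: F_k \otimes F_m \to F_{k+m}$ be the concatenation map. Its adjoint is
\[
R_{k,m}^\ast(\xi_1 \otimes \dots \otimes \xi_{k+m}) = \sum_{S = \{i_1< \dots <i_k\}} q^{\sum_a (i_a-a)} \xi_S \otimes \xi_{S^c},
\]
see \cite[Section 4]{CIW21}. Separating the sets $S$ that contain $1$ from the others gives
\begin{equation}\label{Eqn=Pascal}
R_{k+1,m}^\ast \ell(\xi) = (\ell(\xi) \otimes 1)R_{k,m}^\ast + q^{k+1}(1 \otimes \ell(\xi))R_{k+1,m-1}^\ast,
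\end{equation}
where the last term is absent if $m=0$.

We use one known estimate \cite{DyNi93}, \cite[Theorem 6]{Boz98}: there is a constant $\gamma \geq 1$, depending only on $q$, with $\Vert R_{1,n}^{\pm 1} \Vert \leq \gamma$ for all $n$. By reversal also $\Vert R_{n,1}^{\pm 1} \Vert \leq \gamma$. Associativity of concatenation gives
\begin{equation}\label{Eqn=Shift}
R_{k+1,m-1} = R_{k,m}T_{k,m}, \qquad T_{k,m} = (1 \otimes R_{1,m-1})(R_{k,1} \otimes 1)^{-1},
\end{equation}
and $\Vert T_{k,m}^{\pm 1} \Vert \leq \gamma^2$. By induction on $k$ we get $\Vert R_{k,m}^{\pm 1} \Vert \leq \gamma^{2k}$.

\subsection{Cutting tensors}
Below, $C$ denotes constants depending only on $q$. Put $G_{k,m} = R_{k,m}^\ast R_{k,m}$ and consider the unitary
\[
U_{k,m} = G_{k,m}^{1/2}R_{k,m}^{-1}: F_{k+m} \to F_k \otimes F_m.
\]

\begin{lem}\label{Lem=Cut}
Let $\xi \in H$ be a unit vector. On $F_k \otimes F_m$ we have
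\[
U_{k+1,m}\,\ell(\xi)\,U_{k,m}^\ast = \ell(\xi) \otimes 1 + Z_{k,m}, \qquad \Vert Z_{k,m} \Vert \leq C(k+1)\vert q \vert^{k+1}.
\]
\end{lem}
\begin{proof}
Write $X = \ell(\xi) \otimes 1$, $G = G_{k,m}$ and $G' = G_{k+1,m}$. Since $\ell(\xi)R_{k,m} = R_{k+1,m}X$, we have
\[
Z_{k,m} = (G'^{1/2}X - XG^{1/2})G^{-1/2}.
\]
By \eqref{Eqn=Pascal} and \eqref{Eqn=Shift},
\[
G'X - XG = YG, \qquad Y = q^{k+1}(1 \otimes \ell(\xi))T_{k,m}^\ast,
\]
with $Y=0$ if $m=0$. Here $\Vert Y \Vert \leq \gamma^3 \vert q \vert^{k+1}$. The formula $\sqrt{t} = \frac1\pi \int_0^\infty s^{-1/2}t(s+t)^{-1}ds$ and the resolvent identity now give
\[
Z_{k,m} = \frac1\pi \int_0^\infty \sqrt{s}\,(s+G')^{-1}\,Y\,G^{1/2}(s+G)^{-1}ds.
\]
The spectra of $G$ and $G'$ lie in $[\beta^{-1},\beta]$ with $\beta = \gamma^{4k+4}$. Moreover $\Vert G^{1/2}(s+G)^{-1} \Vert$ is bounded both by $1/(2\sqrt{s})$ and by $\sqrt{\beta}/s$. Splitting the integral at $\beta$ we find
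\[
\Vert Z_{k,m} \Vert \leq \frac{\Vert Y \Vert}{\pi}\left( \int_0^\beta \frac{ds}{2(s+\beta^{-1})} + \int_\beta^\infty \frac{\sqrt{\beta}\,ds}{s^{3/2}} \right) = \frac{\Vert Y \Vert}{\pi}\left( \frac12 \log(1+\beta^2)+2 \right). \qedhere
\]
\end{proof}

We average the cuts with weights that are small near both ends of the tensor. Put
\[
c_n(k) = \sqrt{\frac{2}{n+2}}\,\sin\frac{\pi(k+1)}{n+2}, \qquad -1 \leq k \leq n.
\]
Then $c_n(-1)=0$ and $\sum_k c_n(k)^2 = 1$, and $c_n(k) = c_n(n-k)$ for $k \geq 0$. As the sine is Lipschitz,
\begin{equation}\label{Eqn=Weights}
0 \leq c_n(k) \leq \frac{C(k+1)}{(n+1)^{3/2}}, \qquad \vert c_{n+1}(k+1)-c_n(k) \vert \leq \frac{C}{(n+1)^{3/2}}.
\end{equation}
Define an isometry $V: F \to F \otimes F$ by
\[
Vx = \sum_{k=0}^n c_n(k)U_{k,n-k}x, \qquad x \in F_n.
\]

\begin{prop}\label{Prop=Rate}
Let $a$ be a product of operators $\ell(\xi), \ell(\xi)^\ast$ and let $b$ be a product of operators $r(\xi), r(\xi)^\ast$, for various unit vectors $\xi \in H$. Then $(V^\ast(a \otimes b)V - ab)(1+\Delta)^2$ is bounded by a constant that depends only on $q$ and the number of factors.
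\end{prop}
\begin{proof}
Consider the free $\ast$-algebra on symbols $\ell(\xi), r(\xi)$. Let $\pi$ be its obvious representation on $F$. Let $\sigma$ be the representation on $F \otimes F$ given by $\ell(\xi) \otimes 1$ and $1 \otimes r(\xi)$. We claim that for each monomial $g$ in unit vectors,
\begin{equation}\label{Eqn=Claim}
\Vert D(g)\vert_{F_n} \Vert = O((n+1)^{-1}), \qquad \Vert E(g)\vert_{F_n} \Vert = O((n+1)^{-2}).
\end{equation}
This proves the proposition, since $E(g)$ maps the spaces $F_n$ into mutually orthogonal spaces.

The operators $D(g)$, $E(g)$, $\pi(g)$ and $\sigma(g)$ shift the total degree by a fixed amount. By \eqref{Eqn=Leibniz} it is therefore enough to prove \eqref{Eqn=Claim} for the generators and their adjoints. The construction of $V$ is symmetric under reversal, so we only need to treat $\ell = \ell(\xi)$ and $\ell^\ast$.

Fix $n$ and abbreviate $c_k = c_n(k)$, $c_k' = c_{n+1}(k+1)$ and $Z_k = Z_{k,n-k}$. For $x \in F_n$ and $0 \leq k \leq n$, the component of $D(\ell)x$ in $F_{k+1} \otimes F_{n-k}$ is
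\[
\big((c_k-c_k')(\ell \otimes 1) - c_k'Z_k\big)U_{k,n-k}x.
\]
The only other component is $-c_{-1}'\Omega \otimes \ell x$. For $x \in F_{n+1}$, the component of $D(\ell^\ast)x$ in $F_k \otimes F_{n-k}$ is
\[
\big((c_k'-c_k)(\ell^\ast \otimes 1) - c_kZ_k^\ast\big)U_{k+1,n-k}x.
\]
By \eqref{Eqn=Weights} and Lemma \ref{Lem=Cut}, each component has norm at most $C(n+1)^{-3/2}\Vert x \Vert$. There are at most $n+2$ components and they are orthogonal. This gives the estimates for $D$.

Next, on $F_n$ we have
\[
E(\ell) = \Big(\sum_{k=0}^n c_kc_k' - 1\Big)\ell - \sum_{k=0}^n c_kc_k'\,U_{k+1,n-k}^\ast Z_kU_{k,n-k}.
\]
The scalar in brackets equals $-\frac12\sum_{k=-1}^n (c_k-c_k')^2$, which is $O((n+1)^{-2})$. The second sum has norm at most $C(n+1)^{-3}\sum_k (k+1)^3\vert q \vert^{k+1}$. Finally $E(\ell^\ast) = E(\ell)^\ast$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Put $\theta(x) = V^\ast xV$ for $x \in M \overline{\otimes} M^{\op} \subseteq B(F \otimes F)$. The first assertion follows from Proposition \ref{Prop=Rate}.

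Suppose that $\dim(\RH) \leq d$ with $2 \leq d<\infty$. Then $\dim(\oplus_{k<n}F_k)<d^n$. Taking $n = \lfloor \log_d m \rfloor$ we obtain $s_m((1+\Delta)^{-2}) \leq (\log_d m)^{-2}$, which gives the singular value estimate. By continuity the error terms are compact on the norm closure of $\cA_q$, and this C$^\ast$-algebra is exact \cite{KeNi11}.
\end{proof}

\begin{rmk}
Proposition \ref{Prop=Rate} does not involve the real structure of $H$, so it applies equally to $q$-Araki-Woods algebras. It gives the case of \cite[Theorem A]{Iso26} without a group action, with a single ucp lift and a rate.
\end{rmk}

\section{Singular values of the error terms and amenability}\label{Sect=Lower}

We prove Theorem B. The idea is as follows. Suppose that an isometry $V$ is bimodular up to $o(1/n)$ per letter on typical words of length $n$. For independent random words $x,y$ the vector $V(xy)$ is then close to both $xV(y)$ and $V(x)y$. This forces $V(y)y^\ast$ to be almost central.

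Fix a non-zero central projection $z$ such that $zM$ has no amenable direct summand. Put $\Omega = z/\Vert z \Vert_2$ and $\tau_z = \langle \,\cdot\,\Omega,\Omega \rangle$. Let $\cA_{sa}$ be the self-adjoint part of $\cA$. All random variables below take finitely many values, and for a random vector $\zeta$ we write $\Vert \zeta \Vert_{\bE} = (\bE\Vert \zeta \Vert^2)^{1/2}$.

\subsection{Random words}
The next lemma says that short random words spread over exponentially many dimensions. It is a variant of the entropy criterion for amenability; see \cite{DaPe22} and \cite{Zho23} for that criterion in von Neumann algebras.

\begin{lem}\label{Lem=Spread}
For every $\delta>0$ there are a finite set $S \subseteq \cA_{sa}$ and $C>0$ with the following property. For each $0<\varepsilon \leq \frac12$ there are a random unitary $x$, which is a product of at most $C\log(1/\varepsilon)$ factors $e^{ia}$ with $a \in S$, and a projection $Q$ on $L_2(M)$, such that $x' = Qx\Omega$ satisfies
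\[
\Vert x\Omega-x' \Vert_{\bE} \leq \delta, \qquad \bE\,\vert x' \rangle\langle x' \vert \leq 3\varepsilon.
\]
\end{lem}
\begin{proof}
\emph{Step 1.} There are a finite set $S \subseteq \cA_{sa}$ containing $0$ and a number $\beta>0$ such that the following holds. If $T \geq 0$ is a finite rank operator on $L_2(M)$ with
\begin{equation}\label{Eqn=Folner}
\Tr(\,\cdot\,T^2)\vert_M \leq \tau_z, \qquad \max_{a \in S}\Vert [e^{ia},T] \Vert_{\cS_2} \leq \beta,
\end{equation}
then $\Tr(T^2) \leq \delta^2/3$.

Suppose not. A weak$^\ast$ limit of the functionals $\Tr(\,\cdot\,T^2)$ is then a non-zero positive functional $\varphi$ on $B(L_2(M))$ with $\varphi\vert_M \leq \tau_z$, invariant under conjugation by all $e^{ia}$, $a \in \cA_{sa}$. So $\varphi$ is $A$-central. By the Cauchy-Schwarz inequality and $\varphi\vert_M \leq \tau_z$ it is $M$-central. The support of the normal trace $\varphi\vert_M$ gives an amenable summand of $zM$ \cite{Con76}, a contradiction.

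\emph{Step 2.} Let $u = e^{ia}$ with $a$ uniformly distributed on $S$. Put $\rho_0 = \vert \Omega \rangle\langle \Omega \vert$ and $\rho_{k+1} = \bE\,u\rho_ku^\ast$. These are finite rank density operators with $\Tr(\,\cdot\,\rho_k)\vert_M = \tau_z$. For $t \geq 0$ define
\[
f(t) = (t+\varepsilon)\log(1+t/\varepsilon), \qquad \psi(t) = \sqrt{t+\varepsilon}-\sqrt{\varepsilon},
\]
and put $T_k = \psi(\rho_k)$. The inequality $\alpha\log(\alpha/\alpha')-\alpha+\alpha' \geq (\sqrt{\alpha}-\sqrt{\alpha'})^2$ for $\alpha,\alpha'>0$ gives
\[
f(s)-f(t)-f'(t)(s-t) \geq (\psi(s)-\psi(t))^2.
\]
For positive matrices $\rho',\rho$ we expand in their two eigenbases and get
\[
\Tr\big(f(\rho')-f(\rho)-f'(\rho)(\rho'-\rho)\big) \geq \Vert \psi(\rho')-\psi(\rho) \Vert_{\cS_2}^2.
\]
Apply this to $\rho' = u\rho_ku^\ast$ and $\rho = \rho_{k+1}$ and take the expectation. The linear term vanishes, so
\[
\Tr f(\rho_k) - \Tr f(\rho_{k+1}) \geq \bE\Vert uT_ku^\ast - T_{k+1} \Vert_{\cS_2}^2.
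\]
We have $f \geq 0$ and $\Tr f(\rho_0) = f(1) \leq 3\log(1/\varepsilon)$. Put $C = 12\vert S \vert\beta^{-2}$. Then for some $k \leq C\log(1/\varepsilon)$ the right hand side is at most $\beta^2/(4\vert S \vert)$. For this $k$ every $e^{ia}T_ke^{-ia}$ with $a \in S$ is within $\beta/2$ of $T_{k+1}$. Since $0 \in S$ and $T_k^2 \leq \rho_k$, the operator $T_k$ satisfies \eqref{Eqn=Folner}. Hence $\Tr(T_k^2) \leq \delta^2/3$.

Let $x$ be the product of $k$ independent copies of $u$, so that $\bE\,\vert x\Omega \rangle\langle x\Omega \vert = \rho_k$. Let $Q = 1_{[0,3\varepsilon]}(\rho_k)$. Then $Q\rho_kQ \leq 3\varepsilon$. As $\psi(t)^2 \geq t/3$ for $t \geq 3\varepsilon$, we also have $\Tr((1-Q)\rho_k) \leq \delta^2$.
\end{proof}

\subsection{Almost central vectors}

\begin{proof}[Proof of Theorem B]
Assume that the limit inferior is $0$ for every finite set $F$. By Stinespring's theorem $\theta = V^\ast\sigma(\cdot)V$, with $V$ an isometry and $\sigma$ a representation of $A \minotimes A^{\op}$. We write $a\zeta b = \sigma(a \otimes b^{\op})\zeta$ and $\pi(a \otimes b^{\op}) = ab^{\op}$.

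Fix $\delta>0$ and a finite set $S' \subseteq \cA_{sa}$ containing $0$. Take $S$ and $C$ from Lemma \ref{Lem=Spread}. Let $\Sigma$ consist of the elements $a \otimes 1$ and $1 \otimes a^{\op}$ with $a \in S \cup S'$, and put
\[
\eta_m = \max_{g \in \Sigma}\Big(s_m(D(g)) + 2\sqrt{3/m}\,\Vert D(g) \Vert\Big).
\]
By \eqref{Eqn=Leibniz} we have $s_{3m}(D(g))^2 \leq s_m(E(g^2)) + 2\Vert \pi(g) \Vert s_m(E(g))$ for $g \in \Sigma$. Our assumption therefore gives $\liminf_m \eta_m\log m = 0$. Choose $m \geq 2$ with
\[
(2C\log m+1)\eta_m \leq \delta,
\]
and let $x,x'$ be given by Lemma \ref{Lem=Spread} for $\varepsilon = m^{-2}$.

If $R$ has rank less than $m$, then $\Vert Rx' \Vert_{\bE}^2 \leq 3\varepsilon\Vert R \Vert_{\cS_2}^2 \leq 3\Vert R \Vert^2/m$. So every bounded operator $T$ satisfies
\[
\Vert Tx' \Vert_{\bE} \leq s_m(T) + 2\sqrt{3/m}\,\Vert T \Vert.
\]
In particular $\Vert D(g)Wx' \Vert_{\bE} \leq \eta_m$ for $g \in \Sigma$ and every non-random unitary $W$ on $L_2(M)$. Further,
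\[
D(e^{ig}) = i\int_0^1 e^{it\sigma(g)}D(g)e^{i(1-t)\pi(g)}dt.
\]
Together with \eqref{Eqn=Leibniz} this gives $\Vert D(h)x' \Vert_{\bE} \leq r\eta_m$ for every non-random product $h$ of $r$ factors $e^{ig}$, $g \in \Sigma$. Replacing $x'$ by $x\Omega$ costs at most $2\delta$. Consequently, if $w$ is a non-random product of at most $2C\log m+1$ factors $e^{ia}$ with $a \in S \cup S'$, then
\begin{equation}\label{Eqn=LongWords}
\Vert wV(x\Omega)-V(wx\Omega) \Vert_{\bE} \leq 3\delta, \qquad \Vert V(x\Omega)w-V(xw\Omega) \Vert_{\bE} \leq 3\delta.
\end{equation}

Let $y$ be an independent copy of $x$ and let $v = e^{ia}$ with $a \in S'$. We apply \eqref{Eqn=LongWords} twice, once conditionally on $x$ and once conditionally on $y$. It shows that $V(xvy\Omega)$ is within $3\delta$ of both $xvV(y\Omega)$ and $V(x\Omega)vy$. For the random unit vector $\zeta = V(y\Omega)y^\ast$ this means that
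\[
\Vert v\zeta v^\ast - x^\ast V(x\Omega) \Vert_{\bE} \leq 6\delta.
\]
This holds also for $v=1$, so $\Vert v\zeta-\zeta v \Vert_{\bE} \leq 12\delta$. Moreover $\langle v\zeta,\zeta \rangle = \langle vV(y\Omega),V(y\Omega) \rangle$, so \eqref{Eqn=LongWords} gives $\vert \bE\langle v\zeta,\zeta \rangle - \tau_z(v) \vert \leq 3\delta$.

Now let $\delta \to 0$ and let $S'$ exhaust $\cA_{sa}$. Let $\omega$ be a weak$^\ast$ limit of the states $\bE\langle \sigma(\cdot)\zeta,\zeta \rangle$ on $A \minotimes A^{\op}$. The unitaries $e^{ia}$ span a dense subspace of $A$. So $\omega(a \otimes 1) = \tau_z(a)$, and the GNS vector of $\omega$ is $A$-central. Hence $\omega(a \otimes b^{\op}) = \tau_z(ab)$ for $a,b \in A$.

It follows that the bimodule $zL_2(M)$ is weakly coarse over $A$. By Lemma \ref{Lem=LocRef} it is weakly coarse over $M$. This says that $zM$ is amenable \cite{Con76}, a contradiction.
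\end{proof}

\section{Derivations and AO$^+$ without a filtration}\label{Sect=Criterion}

In \cite{CIW21} the filtration and the growth condition serve to show that the Riesz transform $\partial\Delta^{-1/2}$ is bimodular up to compact operators. We replace the Riesz transform by the isometry behind the Littlewood-Paley square function (compare \cite{JuMe10}). For this isometry the error terms can be computed exactly.

\begin{proof}[Proof of Theorem C]
By \eqref{Eqn=Gradient} we have $\Vert \partial x \Vert^2 = \langle \Delta x,x \rangle$ for $x \in \cA$. So $\partial$ is closable and $\Dom(\bpartial)$ is a closed subspace of the form domain of $\Delta$. Hence $L = \partial^\ast\bpartial$ has compact resolvent. (We do not assume that $\cA$ is a form core, so $L$ may differ from $\Delta$.) Let $P$ be the projection onto $\ker(L)^\perp$. Then $1-P$ has finite rank.

Let $\pi$ and $\sigma$ be the representations of $\cA \algtimes \cA^{\op}$ on $L_2(M)$ and $L_2(M)_\nabla$. For $a,x,y \in \cA$, equation \eqref{Eqn=Gradient} and the symmetry of $\Delta$ give
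\[
\begin{split}
2\langle a\partial(x),\partial y \rangle &= \langle a\Delta(x),y \rangle + \langle ax,\Delta y \rangle - \langle \Delta(a)x,y \rangle, \\
2\langle \partial(x)a,\partial y \rangle &= \langle \Delta(x)a,y \rangle + \langle xa,\Delta y \rangle - \langle x\Delta(a),y \rangle.
\end{split}
\]
Let $(g,g')$ be either $(a \otimes 1, \Delta(a) \otimes 1)$ or $(1 \otimes a^{\op}, 1 \otimes \Delta(a)^{\op})$. Both identities then read
\begin{equation}\label{Eqn=Form}
2\langle \sigma(g)\partial x,\partial y \rangle = \langle \partial x,\partial(\pi(g^\ast)y) \rangle + \langle \partial(\pi(g)x),\partial y \rangle - \langle \pi(g')x,y \rangle.
\end{equation}
We have $\Vert \partial(ax) \Vert \leq \Vert a \Vert\Vert \partial x \Vert + \Vert \Gamma(a,a) \Vert^{1/2}\Vert x \Vert_2$ and $\Vert \partial(x^\ast) \Vert = \Vert \partial x \Vert$. So left and right multiplication by elements of $\cA$ are bounded for the graph norm of $\partial$. Therefore \eqref{Eqn=Form} extends to $x,y \in \Dom(\bpartial)$.

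Define
\[
V: L_2(M) \to L_2(\mathbb{R}_+; L_2(M)_\nabla), \qquad (Vx)(t) = \sqrt{2}\,\bpartial e^{-tL}x,
\]
and let $\sigma$ act pointwise on the target. By the spectral theorem $V^\ast V = P$. If $x$ and $y$ are eigenvectors of $L$ with eigenvalues $\lambda,\mu>0$, then \eqref{Eqn=Form} gives
\[
\langle \sigma(g)Vx,Vy \rangle = \frac{2}{\lambda+\mu}\langle \sigma(g)\bpartial x,\bpartial y \rangle = \langle \pi(g)x,y \rangle - \frac{\langle \pi(g')x,y \rangle}{\lambda+\mu}.
\]
That is,
\[
V^\ast\sigma(g)V = P\pi(g)P - \int_0^\infty e^{-tL}P\pi(g')Pe^{-tL}dt.
\]
The integrand is compact for $t>0$ and the integral converges in norm. So $E(g)$ is compact for all $g$ in $\cA \otimes 1$ and all $g$ in $1 \otimes \cA^{\op}$.

By \eqref{Eqn=Leibniz} applied to $g^\ast g$, the operator $D(g)$ is compact for these $g$. A second application of \eqref{Eqn=Leibniz} shows that $E(a \otimes b^{\op})$ is compact for all $a,b \in \cA$, and hence for all $a,b \in A$. By hypothesis $\sigma$ extends to $A \minotimes A^{\op}$. For any state $\varphi$ on this algebra, $\theta = V^\ast\sigma(\cdot)V + \varphi(\cdot)(1-P)$ is the required ucp map.
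\end{proof}

\section{Gradient-$\cS_p$ semi-groups on algebras without AO$^+$}\label{Sect=Example}

We prove Theorem D, for which we may assume $2<p<\infty$. The algebra is a mixed $q$-Gaussian algebra, and it fails AO$^+$ for the reason found in \cite{BCKW23} and \cite{Cas23}. The work lies in constructing the semi-group. We use free difference quotients in finitely many variables and a number operator with rapidly growing weights in the others.

\subsection{The algebra}
Choose $d$ so large that
\[
q := 5d^{-1/2} \leq \tfrac14, \qquad dq^p<1.
\]
Let $I$ be a set with $d$ elements and let $J = \{1,2,\ldots\}$ be disjoint from it. We call $I$ and $J$ the two \emph{types} of letters, and we always take $i \in I$ and $j \in J$. Put $q_{kl} = q$ if the letters $k,l$ have different types and $q_{kl} = 0$ otherwise.

Let $F$ be the Fock space of Bo\.zejko and Speicher \cite{BoSp94} for the relations
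\[
\ell_k^\ast\ell_l = \delta_{kl} + q_{kl}\ell_l\ell_k^\ast.
\]
It is the closed span of the words in $I \cup J$, with empty word $\Omega$. The isometries $\ell_k$ and $r_k$ add the letter $k$ on the left and on the right. The operators $X_k = \ell_k+\ell_k^\ast$ generate a $\ast$-algebra $\cP$, with norm closure $A$ and weak closure $M$. The vacuum state is a faithful trace on $M$. We have $L_2(M) = F$ and $X_k^{\op} = r_k+r_k^\ast$, and $\cP$ is identified with the span of the words.

For our choice of $q_{kl}$ everything is explicit. If the word $u$ has no letters of the type of $k$, then $\ell_k^\ast(ukw) = q^{\vert u \vert}uw$. Words not of this form are killed by $\ell_k^\ast$. Two words $w,w'$ are orthogonal unless they have the same $I$-subword and the same $J$-subword. In that case
\begin{equation}\label{Eqn=Gram}
\langle w,w' \rangle = \prod_a q^{\vert h_a(w)-h_a(w') \vert},
\end{equation}
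where $h_a(w)$ is the number of $J$-letters to the left of the $a$-th $I$-letter of $w$. The same holds with the roles of $I$ and $J$ exchanged.

Let $Gw = q^{\vert w \vert}w$ if $w$ is a word in $I$, and let $Gw=0$ for all other words. Then $\Vert G \Vert_{\cS_p}^p = \sum_n d^nq^{np}<\infty$.

Adjoin a new letter $\hat\jmath$ of type $J$ for each $j \in J$, and let $\widetilde{M} \supseteq M$ be the resulting algebra. Let $\xi_j \in L_2(\widetilde{M})$ be the one-letter word $\hat\jmath$. For $x,y \in M$ we have $x\xi_j = r_{\hat\jmath}x$ and $\xi_jy^\ast = \ell_{\hat\jmath}y^\ast$. The formula for the annihilation operators therefore gives
\begin{equation}\label{Eqn=Coefficient}
\langle x\xi_jy,\xi_l \rangle = \delta_{jl}\,\tau(G(x)y), \qquad j,l \in J.
\end{equation}
In particular $G(x)$ is the conditional expectation of $X_{\hat\jmath}xX_{\hat\jmath}$ onto $M$. So $G$ is a ucp map on $M$. It preserves $\cP$ and hence $A$.

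\begin{prop}\label{Prop=NoAO}
$A$ is exact and $M$ does not have AO$^+$.
\end{prop}
\begin{proof}
The algebra $\mathcal{T} = C^\ast(\ell_i : i \in I)$ is a Cuntz-Toeplitz algebra, so it is nuclear. For words $u,v$ in $I$ and $j,l \in J$ we have $\ell_j^\ast\ell_u\ell_v^\ast\ell_l = \delta_{jl}q^{\vert u \vert+\vert v \vert}\ell_u\ell_v^\ast$. Hence the closed span of the sets $\mathcal{T}\ell_j\mathcal{T}$ is a C$^\ast$-correspondence over $\mathcal{T}$. The algebra $C^\ast(\ell_k : k \in I \cup J)$ is a quotient of its Toeplitz-Pimsner algebra and is therefore nuclear \cite[Section 4.6]{BrOz08}. So its subalgebra $A$ is exact.

If $x,y \in \cP$ do not involve $X_j$, then $\langle xX_jy,X_j \rangle = \tau(G(x)y)$, as in \eqref{Eqn=Coefficient}. Since $\vert \langle xX_jy,X_j \rangle \vert \leq 4\Vert x \Vert_2\Vert y \Vert_2$, it follows that
\[
\lim_{j \to \infty}\langle xX_jy,X_j \rangle = \langle x\xi_1y,\xi_1 \rangle, \qquad x,y \in M.
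\]
Suppose that some pair $(A_1,\theta)$ witnesses AO$^+$. The vectors $X_j$ are orthonormal. So for $x,y \in A_1$ the limit above equals $\lim_j\langle \theta(x \otimes y^{\op})X_j,X_j \rangle$. Hence $\overline{M\xi_1M} = \overline{A_1\xi_1A_1}$ is weakly coarse over $A_1$, and then over $M$ by Lemma \ref{Lem=LocRef}. This gives
\[
5\sqrt{d} = qd = \sum_{i}\langle X_i\xi_1X_i,\xi_1 \rangle \leq \Big\Vert \sum_i X_i \otimes X_i^{\op} \Big\Vert_{\min} \leq 2\Big\Vert \sum_i \ell_i \otimes X_i^{\op} \Big\Vert_{\min}.
\]
The $\ell_i$ are isometries with orthogonal ranges. So the right hand side equals $2\Vert \sum_i X_i^2 \Vert^{1/2} \leq 4\sqrt{d}$, a contradiction.
\end{proof}

\subsection{A proper derivation}
Let $N_k$ be the operator that counts the occurrences of the letter $k$. Put
\[
N = \sum_{i \in I}N_i, \qquad \Lambda = \sum_{j \in J}4^jN_j.
\]
Let $\partial_i: \cP \to F \otimes F$ be the free difference quotient, that is, the derivation with $\partial_iX_k = \delta_{ik}\,\Omega \otimes \Omega$.

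Define $\partial_J: \cP \to L_2(\widetilde{M})$ on a word by replacing one letter $j \in J$ by $2^j\hat\jmath$ and summing over all choices. It intertwines $\ell_i$ and $\ell_k^\ast$ for $i \in I$ and $k \in I \cup J$, and $\partial_J\ell_j = \ell_j\partial_J + 2^j\ell_{\hat\jmath}$. So $\partial_J$ is the derivation with $\partial_JX_i = 0$ and $\partial_JX_j = 2^j\xi_j$. By \eqref{Eqn=Gram} we have $\Vert \partial_Jx \Vert^2 = \langle \Lambda x,x \rangle$. Put
\[
\partial_0 = \Big(\bigoplus_{i \in I}\partial_i\Big) \oplus \partial_J: \ \cP \to \cH := (F \otimes F)^{\oplus I} \oplus L_2(\widetilde{M}).
\]

To estimate $\partial_i$ we compute it on words. General formulas of this kind are due to Miyagawa and Speicher \cite{MiSp23}; in our case only two terms occur. Define
\[
\nabla_kw = \sum_{w = w'kw''}w' \otimes w'', \qquad Z = \sum_{j \in J}r_j^\ast \otimes \ell_j^\ast.
\]

\begin{lem}\label{Lem=Difference}
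We have $\partial_i = (1-qZ)\nabla_i$ on $\cP$.
\end{lem}
\begin{proof}
Put $Y_k = G \otimes \ell_k^\ast$ for $k \in J$ and $Y_k = 0$ for $k \in I$. The formulas for the creation and annihilation operators give
\[
\nabla_i(X_kx) = (X_k \otimes 1+qY_k)\nabla_ix + \delta_{ik}\,\Omega \otimes x, \qquad Z(X_k \otimes 1) = (X_k \otimes 1)Z + Y_k.
\]
Further $Z(\Omega \otimes x) = 0$, and $ZY_k = 0$ because $r_j^\ast G = 0$. Hence
\[
(1-qZ)\nabla_i(X_kx) = (X_k \otimes 1)(1-qZ)\nabla_ix + \delta_{ik}\,\Omega \otimes x.
\]
The map $\partial_i$ satisfies the same recursion, and both maps vanish on $\Omega$.
\end{proof}

\begin{lem}\label{Lem=Proper}
The forms $\Vert \partial_0x \Vert^2$ and $\langle (N+\Lambda)x,x \rangle$ are equivalent on $\cP$. Consequently $\partial_0$ is closable and $\Delta_0 = \partial_0^\ast\bpartial_0$ has compact resolvent.
\end{lem}
\begin{proof}
We first show that for every letter $k$,
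\begin{equation}\label{Eqn=Nabla}
\tfrac12\langle N_kx,x \rangle \leq \Vert \nabla_kx \Vert^2 \leq 2\langle N_kx,x \rangle.
\end{equation}
By symmetry take $k \in I$. By orthogonality we may assume that all words in $x$ have the same $I$-subword and the same $J$-subword. The cuts at different letters of the $I$-subword are orthogonal. The Gram matrix of the cut at the $a$-th letter is \eqref{Eqn=Gram} with the $a$-th factor replaced by $\delta_{h_a(w),h_a(w')}$. Both Gram matrices are thus restrictions of tensor products of positive matrices, and these products differ in one factor. The Toeplitz matrices $[q^{\vert h-h' \vert}]_{h,h'}$ have spectrum in $[\frac{1-q}{1+q},\frac{1+q}{1-q}] \subseteq [\frac12,2]$. So each cut at an occurrence of $k$ has squared norm between $\frac12\Vert x \Vert^2$ and $2\Vert x \Vert^2$. This proves \eqref{Eqn=Nabla}.

For a word $u$ in $I$, let $\rho_u$ delete the suffix $u$ and kill words without this suffix. The estimate for the cut at the last $I$-letter gives $\sum_i\Vert \rho_ix \Vert^2 \leq 2\Vert x \Vert^2$. Hence $\sum_{\vert u \vert = n}\Vert \rho_ux \Vert^2 \leq 2^n\Vert x \Vert^2$. Next,
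\[
(1 \otimes \ell_j^\ast)\nabla_i = \sum_{n \geq 0}q^n\sum_{u \in I^n}(\rho_{iu} \otimes \ell_u)\nabla_j,
\]
since both sides send a word $w$ to the sum of $q^{\vert u \vert}w' \otimes uw''$ over all factorizations $w = w'iujw''$ with $u$ a word in $I$. For fixed $n$ the $\ell_u$ are isometries with orthogonal ranges. Therefore
\[
\Big(\sum_i\Vert (1 \otimes \ell_j^\ast)\nabla_ix \Vert^2\Big)^{1/2} \leq \sum_{n \geq 0}q^n2^{(n+1)/2}\Vert \nabla_jx \Vert \leq 4\Vert N_j^{1/2}x \Vert.
\]
We sum over $j$ and use $q \leq \frac14$ and the Cauchy-Schwarz inequality to get
\[
\Big(\sum_i\Vert qZ\nabla_ix \Vert^2\Big)^{1/2} \leq \sum_j\Vert N_j^{1/2}x \Vert \leq \Vert \Lambda^{1/2}x \Vert = \Vert \partial_Jx \Vert.
\]
The equivalence of the forms now follows from Lemma \ref{Lem=Difference} and \eqref{Eqn=Nabla}. Finally, the words are eigenvectors of $N+\Lambda$, and only finitely many of them have eigenvalue below any given bound.
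\end{proof}

For $i \in I$ let $\xi_i$ be the vector $\Omega \otimes \Omega$ in the $i$-th summand of $\cH$. The natural conjugation of $\cH$ sends $x\xi_ky$ to $y^\ast\xi_kx^\ast$, and so it sends $\partial_0(a)$ to $\partial_0(a^\ast)$. Thus $\partial_0$ is a real closable derivation. It follows that $\Delta_0$ generates a quantum Markov semi-group, and that $M \cap \Dom(\bpartial_0)$ is a $\ast$-algebra on which $\bpartial_0$ is a real derivation; see \cite{DaLi92}, \cite{CiSa03} and \cite[Section 2]{Pet09}. From now on we write $\partial_0$ for the closure.

\subsection{An algebra in the domain of the generator}
We cannot use $\cP$ for Assumption 1, because the formal expression for $\Delta_0(X_i)$ contains a divergent sum over $J$. We will correct $X_i$ by a term of small norm.

Let $\cH_0$ be the space of vectors $\sum_n x_n\xi_{k_n}y_n$ with $x_n,y_n \in A$ and $\sum_n\Vert x_n \Vert\Vert y_n \Vert<\infty$. Put
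\[
\cD = \{a \in A \cap \Dom(\Delta_0) : \ \Delta_0(a) \in A, \ \partial_0(a) \in \cH_0\}.
\]

\begin{lem}\label{Lem=Algebra}
$\cD$ is a $\ast$-algebra. For $a,b \in \cD$ the map $\Psi^{a,b}$ associated with $\Delta_0$ is the restriction to $\cD$ of an operator in $\cS_p$.
\end{lem}
\begin{proof}
Put $G_k = G$ for $k \in J$ and $G_k = \tau(\cdot)1$ for $k \in I$. By \eqref{Eqn=Coefficient},
\[
\langle x(x_1\xi_ky_1)y, x_2\xi_ly_2 \rangle = \delta_{kl}\,\tau\big(y_2^\ast G_k(x_2^\ast xx_1)y_1y\big).
\]
Let $\zeta,\zeta' \in \cH_0$. Summing an absolutely convergent series, we obtain an operator $T_{\zeta,\zeta'} \in \cS_p$ that maps $A$ into $A$ and satisfies $\langle x\zeta y,\zeta' \rangle = \tau(T_{\zeta,\zeta'}(x)y)$.

By reality $\cD$ is closed under adjoints. Let $a,b \in \cD$ and $y \in \cP$. The Leibniz rule gives $\partial_0(ab) \in \cH_0$ and
\[
\begin{split}
\langle \partial_0(ab),\partial_0y \rangle = {} & \langle \partial_0a,\partial_0(yb^\ast) \rangle + \langle \partial_0b,\partial_0(a^\ast y) \rangle \\
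& - \langle \partial_0a,y\partial_0(b^\ast) \rangle - \langle \partial_0b,\partial_0(a^\ast)y \rangle.
\end{split}
\]
By reality the last two inner products coincide. They equal $\langle c,y \rangle$ with $c = T_{\partial_0b,\partial_0(a^\ast)}(1) \in A$. As $\cP$ is a core for $\partial_0$, we conclude that $ab \in \cD$ and
\[
\Delta_0(ab) = \Delta_0(a)b + a\Delta_0(b) - 2c.
\]
This identity says that the form $\Gamma$ of $\Delta_0$ satisfies $\tau(\Gamma(a,b)y) = \langle \partial_0(a)y,\partial_0b \rangle$ for all $a,b \in \cD$. Since $\Psi^{b^\ast,a}(x) = \Gamma(xa,b)-\Gamma(x,b)a$, we get $\Psi^{b^\ast,a} = T_{\partial_0a,\partial_0b}$ on $\cD$.
\end{proof}

\begin{lem}\label{Lem=Dense}
$\cD$ is norm dense in $A$.
\end{lem}
\begin{proof}
For $j \in J$ we have $\Delta_0(X_j) = 4^jX_j$, so $X_j \in \cD$. It remains to approximate $X_i$ for a fixed $i \in I$.

A word $w$, viewed as an element of $\cP$, is a linear combination of monomials of degree at most $\vert w \vert$ in the $X_k$ with $k$ occurring in $w$. The absolute values of the coefficients sum to at most $2^{\vert w \vert}$. Both facts follow by induction from $kw = X_kw - \ell_k^\ast w$. As $\Vert X_k \Vert \leq 2$, we get $\Vert w \Vert_A \leq 4^{\vert w \vert}$. Likewise $\partial_0w = \sum_n x_n\xi_{k_n}y_n$ with
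\[
\sum_n\Vert x_n \Vert\Vert y_n \Vert \leq 8^{\vert w \vert}(1+\lambda_w^{1/2}), \qquad \text{where } \Lambda w = \lambda_ww.
\]

Let $\cW$ be the Banach space of series $x = \sum_w x_ww$ over the words $w = uiv$, with $u,v$ words in $J$, under the norm $\sum_w 8^{\vert w \vert}\vert x_w \vert$. These series converge in $A$. If both $x$ and $\Lambda^{1/2}x$ belong to $\cW$, then $x \in \Dom(\partial_0)$ and $\partial_0x \in \cH_0$.

Let $(\cdot,\cdot)$ be the inner product for which the words $uiv$ are orthonormal. By \eqref{Eqn=Gram} we have $\langle x,y \rangle = (Yx,y)$, where $Y$ acts on the position of the letter $i$ by the matrix $[q^{\vert h-h' \vert}]$. The operator $Y$ commutes with $\Lambda$. It is invertible on $\cW$, because $\Vert Y-1 \Vert_{B(\cW)} \leq 2q/(1-q)<1$.

The words in $J$ are orthonormal in $F$, so $\nabla_i: uiv \mapsto u \otimes v$ is isometric for $(\cdot,\cdot)$. Under this identification $Z$ sends $ujijv$ to $uiv$ and kills the other words, so it is a contraction on $\cW$. Its formal adjoint for $(\cdot,\cdot)$ is $\sum_jB_j$, where $B_j(uiv) = ujijv$ and $\Vert B_j \Vert_{B(\cW)} = 64$. Let $x,\Lambda^{1/2}x \in \cW$ and let $y = uiv$. By Lemma \ref{Lem=Difference},
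\begin{equation}\label{Eqn=Sector}
\langle \partial_0x,\partial_0y \rangle = \Big(\big(1-q\sum_{j \in J}B_j\big)(1-qZ)x + Y\Lambda x,\ y\Big),
\end{equation}
where the first entry is computed coefficientwise. For words $y$ not of the form $uiv$, both $\langle \partial_0x,\partial_0y \rangle$ and $\langle \cW,y \rangle$ vanish.

Define
\[
T_n = q\sum_{j>n}Y^{-1}\Lambda^{-1}B_j(1-qZ).
\]
We have $\lambda_w \geq 4^j$ for the words in the range of $B_j$. So $T_n$ and $\Lambda^{1/2}T_n$ have norm $O(2^{-n})$ on $\cW$. For large $n$ let $x_n \in \cW$ be the solution of $x_n = X_i+T_nx_n$. Then $x_n \to X_i$ in $\cW$, and hence in $A$. As $\Lambda X_i = 0$, we have $\Lambda^{1/2}x_n \in \cW$ and
\[
Y\Lambda x_n = q\sum_{j>n}B_j(1-qZ)x_n.
\]
This cancels the tail of the sum in \eqref{Eqn=Sector}. So $\langle \partial_0x_n,\partial_0y \rangle = \langle z_n,y \rangle$ for all $y \in \cP$, where
\[
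z_n = Y^{-1}\big(1-q\sum_{j \leq n}B_j\big)(1-qZ)x_n \in \cW.
\]
Hence $x_n \in \Dom(\Delta_0)$ and $\Delta_0(x_n) = z_n \in A$. Thus $x_n \in \cD$.
\end{proof}

\subsection{An invariant algebra}
It remains to arrange Assumption 1. We do so by a bounded perturbation of the generator.

\begin{proof}[Proof of Theorem D]
By Lemmas \ref{Lem=Algebra} and \ref{Lem=Dense} there is a $\ast$-subalgebra $\cA \subseteq \cD$ of countable dimension that is norm dense in $A$. Choose a linear basis $e_0 = 1, e_1, e_2, \ldots$ of $\cA$ consisting of self-adjoint elements that are orthonormal in $L_2(M)$. Let $P_n$ be the orthogonal projection onto the span of $e_0,\ldots,e_n$. It is bounded on $A$.

For $n \geq 1$ choose a self-adjoint $a_n \in \cA$ so close in norm to $\Delta_0(e_n)$ that
\[
f_n = (1-P_n)(a_n-\Delta_0(e_n))
\]
satisfies $\Vert e_n \Vert\Vert f_n \Vert \leq 2^{-n}$. Then $f_n$ is self-adjoint and $\Delta_0(e_n)+f_n \in \cA$. Put
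\[
K(x) = \sum_{n \geq 1}\big(\tau(e_nx)f_n + \tau(f_nx)e_n\big), \qquad \phi(x) = 2\tau(x)1 - K(x).
\]
These are self-adjoint trace class operators on $L_2(M)$. We have $K(1) = 0$ and
\[
K(e_n) = f_n + \sum_{1 \leq m<n}\tau(f_me_n)e_m, \qquad n \geq 1.
\]
So $\Delta_0+K$ maps $\cA$ into $\cA$.

For self-adjoint contractions $e,f \in M$ the map
\[
x \mapsto \tau(x)1-\tau(ex)f = \tfrac12\tau((1+e)x)(1-f) + \tfrac12\tau((1-e)x)(1+f)
\]
is completely positive. Since $2\sum_n\Vert e_n \Vert\Vert f_n \Vert \leq 2$, the map $\phi$ is completely positive, and $\phi(1) = 2$. Hence $2-\phi$ generates a quantum Markov semi-group. By the Trotter product formula so does
\[
\Delta = \Delta_0+2-\phi.
\]

By construction $\Delta(\cA) \subseteq \cA$, so Assumption 1 holds. As a bounded perturbation of $\Delta_0$, the operator $\Delta$ has compact resolvent by Lemma \ref{Lem=Proper}. The maps $\Psi^{a,b}$ depend linearly on the generator. The contribution of $\Delta_0$ lies in $\cS_p$ by Lemma \ref{Lem=Algebra}, that of the identity map is zero, and that of $\phi$ is trace class. So $(e^{-t\Delta})_{t \geq 0}$ is gradient-$\cS_p$. Proposition \ref{Prop=NoAO} completes the proof.
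\end{proof}

\begin{rmk}
Take $p=4$. By \cite[Theorem A]{CIW21} the $n$-fold gradient tensor powers of this example are quasi-contained in the coarse bimodule for all $n \geq 2$. So in Theorem C the gradient bimodule cannot be replaced by any of its higher powers.
\end{rmk}

\end{document}
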